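# A short proof of the relative Haupt theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Fils, and independently Chen and Faraco, determined which classes in $H^1(S,Z;\mathbb C)$ are the relative periods of an abelian differential in a given component of a stratum. We give a short proof. Elementary changes of symplectic basis replace the classification of $\mathrm{Sp}(2g,\mathbb Z)$-orbit closures, and a single surgery on a flat torus produces all the torus covers that are needed.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$, let $Z=\{z_1,\dots,z_k\}\subset S$, and put $H=H_1(S;\mathbb Z)$. Fix positive integers $n_1,\dots,n_k$ with sum $2g-2$, and a connected component $\mathcal C$ of the stratum $\mathcal H(n_1,\dots,n_k)$.

Call $\chi\in H^1(S,Z;\mathbb C)$ *realisable* if $\chi(\gamma)=\int_{F(\gamma)}\omega$ for some $(X,\omega)\in\mathcal C$ and some orientation-preserving homeomorphism $F\colon S\to X$ taking each $z_j$ to a zero of order $n_j$.

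For a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $H$, set
$$V=\sum_{j=1}^g\operatorname{Im}\big(\overline{\chi(a_j)}\,\chi(b_j)\big),\qquad \Lambda=\chi(H).$$
If $\Lambda$ is a lattice, the integer $d=V/\operatorname{Area}(\mathbb C/\Lambda)$ is the *degree* of $\chi$. Let $\delta_j$ be a path from $z_1$ to $z_j$, and let $p_j\in\mathbb C/\Lambda$ be the class of $\chi(\delta_j)$. It does not depend on the path. The *fibres* of $\chi$ are the level sets of $j\mapsto p_j$.

**Theorem.** *The class $\chi$ is realisable if and only if*

1. *$V>0$, and*
2. *if $\Lambda$ is a lattice, then $\sum_{j\in A}(n_j+1)\le d$ for every fibre $A$.*

In [LF25, Theorem 1.1] the orders may be assigned to the points of $Z$ in any way. That statement follows by applying this one to every numbering of $Z$.

### Previous proofs

Haupt [H] characterised the absolute periods of abelian differentials. Kapovich [K] reproved this for $g\ge3$ by classifying $\mathrm{Sp}(2g,\mathbb Z)$-orbit closures with Ratner's theorem. Absolute periods in a given stratum were determined in [BJJP] and [LF22]. The theorem above answers a question of Filip and is due to Le Fils [LF25] and Chen–Faraco [CF].

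Le Fils uses Kapovich's classification in the form given in [CDF], a transitivity lemma from [CDF], and the genus two analysis of [LF22]. He then constructs torus covers for four families of components, with several exceptional patterns. Chen and Faraco start from the theorem of [BJJP, LF22]. They split zeros in the non-lattice case and construct square-tiled surfaces in the lattice case.

Winsor [W] recently proved the non-lattice part of Kapovich's classification for $g\ge3$ without Ratner's theorem, using Kronecker's theorem and a bootstrap through several arithmetic cases. His proof can be substituted into that of Le Fils. The genus two analysis and the constructions are then still needed.

### What is new

The theorem is not new. The proof simplifies both halves of the known argument.

* **No classification of orbit closures is used.** Three elementary operations and one limit make the imaginary periods discrete (Lemma 4). The same page of linear algebra gives the normal form in the lattice case. In genus two, the only classes it leaves over are visibly sums of two tori.
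* **One surgery gives every cover.** We cut a torus along a centrally symmetric arc and reglue the edges in reverse order. The component enters only through the number of edges. Letting one arc run around the torus removes the exceptional patterns.

We keep the outline of [LF25]: use openness and invariance to reduce to torus covers, and build these on a slit torus with one row per fibre. Reversed gluings also appear there, for the hyperelliptic components and for changing spin parity. Reducing periods by elementary symplectic moves goes back to Haupt; see also [LF22]. No result of any of the papers above is assumed.

## 2. Background

We use three standard facts.

**(F1)** Relative periods are local coordinates on a stratum [Y]. Hence the set of realisable classes is open. It is invariant under $\mathrm{GL}_2^+(\mathbb R)$ and under the group $\Gamma$ of mapping classes fixing $Z$ pointwise.

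**(F2)** The map $\Gamma\to\mathrm{Sp}(H)$ is onto. Every primitive vector of a unimodular symplectic lattice is the first vector of a symplectic basis [FM, Chapter 6].

**(F3)** The components of strata are as follows [KZ].

* The forms in $\mathcal H(2g-2)$ on hyperelliptic curves make up one component. So do the forms in $\mathcal H(g-1,g-1)$ whose zeros are exchanged by a hyperelliptic involution. These are the *hyperelliptic components*.
* If some $n_j$ is odd, the stratum has at most one non-hyperelliptic component. If all $n_j$ are even, it has at most one of each spin parity.
* In genus two there is no non-hyperelliptic component. In $\mathcal H(4)$ and $\mathcal H(2,2)$ there is no even one.

The spin parity is $\sum q(a_j)q(b_j)\in\mathbb Z/2$, summed over a symplectic basis of $H_1(X;\mathbb Z/2)$. Here $q(x+y)=q(x)+q(y)+x\cdot y$, and $q(c)=\operatorname{ind}(c)+1$ for a smooth simple closed curve $c$ that avoids the zeros and has turning number $\operatorname{ind}(c)$.

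We also need the usual point-pushing observation.

**Lemma 1.** *If $\chi|_H$ and $\chi'|_H$ lie in one $\mathrm{Sp}(H)$-orbit, and $\chi,\chi'$ have the same points $p_j$, then they lie in one $\Gamma$-orbit.*

*Proof.* The group $\Gamma$ preserves $\Lambda$ and the $p_j$, so by (F2) we may assume $\chi|_H=\chi'|_H$. For $j\ge2$, push $z_j$ around a loop of period $\chi'(\delta_j)-\chi(\delta_j)\in\Lambda$. In $H_1(S,Z;\mathbb Z)$ this adds the loop to $\delta_j$, and fixes $H$ and the other paths. ∎

## 3. Absolute periods

In this section $\phi=\xi+i\eta\colon H\to\mathbb C$ is a homomorphism with $V>0$. We record it by its list of values on a symplectic basis $(a_1,b_1,\dots,a_g,b_g)$, so that $\mathrm{Sp}(H)$ acts by changing the basis. Let $W$ be the span of $a_2,b_2,\dots,a_g,b_g$.

Write $\phi\sim\psi$ if $\psi$ is in the orbit of $\phi$ under $\mathrm{Sp}(H)\times\mathrm{GL}_2^+(\mathbb R)$, and $\phi\rightsquigarrow\psi$ if it is in the closure of that orbit. Both relations are transitive. Our model of a lattice class of degree $d\ge1$ is
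$$\phi_d=(1,\ i,\ 0,\ 1/d,\ 0,\dots,0).$$

For any integers $\lambda_j,\mu_j,\nu$, the following change of basis, which keeps $a_1$, is symplectic:
$$a_j\mapsto a_j+\lambda_ja_1,\quad b_j\mapsto b_j+\mu_ja_1\quad(j\ge2),\qquad b_1\mapsto b_1+\sum_{j\ge2}(\mu_ja_j-\lambda_jb_j)+\nu a_1.\tag{$*$}$$

Recall that a subgroup of $\mathbb R$ is either discrete or dense.

**Lemma 2.** *Let $L$ be a unimodular symplectic lattice and $f\colon L\to\mathbb R$ a homomorphism.*

*(a) If $f(L)=t\mathbb Z$, then $f=(0,t,0,\dots,0)$ in some symplectic basis.*

*(b) If $f(L)$ is dense and $t\in\mathbb R$, there are symplectic bases in which $f$ is arbitrarily close to $(0,t,0,\dots,0)$ and has nonzero first entry.*

*Proof.* (a) We may assume $t\ne0$. By unimodularity, $f(x)=t\,(a\cdot x)$ for a primitive vector $a$. Take $a$ as first basis vector.

(b) Choose $a$ with $0<|f(a)|<\varepsilon$. After dividing by an integer, $a$ is primitive, and we take it as first basis vector. Now use $(*)$, choosing $\nu$ last, to bring every other entry within $\varepsilon$ of its target. ∎

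**Lemma 3.** *If $\phi(H)$ is a lattice, then $\phi\sim\phi_d$, where $d$ is the degree of $\phi$. If $\phi(H)$ is not a lattice but $\eta(H)$ is discrete, then $\phi\rightsquigarrow\phi_d$ for every $d$.*

*Proof.* In the first case a linear map makes $\eta(H)$ discrete, so we assume this in both cases. By Lemma 2(a), we may take $\eta=(0,y,0,\dots,0)$. Then $V=\xi(a_1)y>0$. So the linear map sending $\phi(a_1),\phi(b_1)$ to $1,i$ has positive determinant and preserves $\mathbb R$. Hence $\phi\sim(1,i,f)$ with $f\colon W\to\mathbb R$.

We may add any integer vector to $f$: apply $(*)$, then restore $\phi(b_1)=i$ by a horizontal shear. If $f(W)$ is discrete, write $f=(0,t,0,\dots,0)$ and replace it by $(1,t,0,\dots,0)$. After this, $f(W)$ is either discrete and contains $1$, or dense.

In the first case $f(W)=\frac1d\mathbb Z$ for some $d\ge1$, and Lemma 2(a) gives $\phi\sim\phi_d$. In particular $\phi(H)$ is a lattice and $d$ is the degree. In the second case $\phi(H)$ is not a lattice, and Lemma 2(b) gives $\phi\rightsquigarrow\phi_d$ for every $d$. ∎

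**Lemma 4.** *Suppose that $a\in H$ is primitive, $\phi(a)$ is real and nonzero, and $\eta(a^\perp)$ is dense. Then $\phi\rightsquigarrow\phi_d$ for every $d$.*

*Proof.* Take $a_1=a$ and scale so that $\phi(a_1)=1$. Then $\eta(W)=\eta(a^\perp)$ is dense. Given $\varepsilon>0$, do the following.

1. By Lemma 2(b), choose a symplectic basis of $W$ on which $|\eta|<\varepsilon$, with $\eta(a_2)\neq0$.
2. Apply a shear $\xi\mapsto\xi+s\eta$ to make $\xi(a_2)=1/\sqrt2$.
3. Apply $(*)$ with $\lambda_2=0$ to bring every entry of $\xi$ into $[0,1]$. Since $\eta(a_1)=0$, we still have $|\eta|<\varepsilon$ on $a_2,b_2,\dots,a_g,b_g$.

None of these steps changes $V$ or $\phi(a_1)$. The formula for $V$ therefore gives $|\eta(b_1)-V|\le(2g-2)\varepsilon$. As $\varepsilon\to0$, a subsequence of these lists converges to some $\psi$ with
$$\operatorname{Im}\psi=(0,V,0,\dots,0),\qquad\psi(a_1)=1,\qquad\psi(a_2)=1/\sqrt2 .$$
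The image of $\psi$ is not a lattice, so $\phi\rightsquigarrow\psi\rightsquigarrow\phi_d$ by Lemma 3. ∎

**Proposition 5.** *If $\phi(H)$ is not a lattice, then at least one of the following holds.*

*(i) $\phi\rightsquigarrow\phi_d$ for every $d$.*

*(ii) $g=2$ and $\phi\sim(x_1,w_1,x_2,w_2)$, where $0<x_1<x_2$ are real and $\operatorname{Im}w_1,\operatorname{Im}w_2$ are positive with irrational ratio.*

*Proof.* Choose a basis with $\phi(a_1)\neq0$ and normalise so that $\phi(a_1)=1$. By Lemmas 3 and 4, (i) holds unless $\eta(H)$ is dense and $\eta(W)$ is discrete. In that case Lemma 2(a), applied to $W$, gives
$$\eta=(0,y_1,0,y_2,0,\dots,0),\qquad y_1/y_2\text{ irrational}.$$

Suppose $g\ge3$. One of $a_3$ and $a_3+a_1$ has nonzero real period; call it $a$. Since $H=a^\perp+\mathbb Zb_3$ and $\eta(b_3)=0$, the group $\eta(a^\perp)=\eta(H)$ is dense. Lemma 4 gives (i).

Suppose $g=2$. Put $K=\mathbb Za_1+\mathbb Za_2$ and $u=y_1a_1+y_2a_2\in K\otimes\mathbb R$. Then $\eta(x)=u\cdot x$ and $\xi(u)=V>0$. The continued fraction convergents of the slope of $u$ give vectors $v_n\in K$ with these properties:

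* their lengths tend to infinity, and their directions tend to that of $u$;
* each pair $v_n,v_{n+1}$ is a basis of $K$ in which $u$ has positive coordinates.

Thus $\xi(v_n)\to+\infty$, and so $0<\xi(v_n)<\xi(v_{n+1})$ for some $n$. Take $v_n,v_{n+1}$ as the new $a_1,a_2$, and the dual basis of $\mathbb Zb_1+\mathbb Zb_2$ as the new $b_1,b_2$. The new values $\eta(b_1),\eta(b_2)$ are the coordinates of $u$, so (ii) holds. ∎

## 4. Torus covers

**Proposition 6.** *Let $A_0,\dots,A_{l-1}$ be a partition of $\{1,\dots,k\}$, and let $d$ be an integer with $\sum_{j\in A_h}(n_j+1)\le d$ for all $h$. There is a branched cover $\pi\colon X\to T$ of a flat torus, of degree $d$ and surjective on $H_1$, such that $(X,\pi^*dz)\in\mathcal C$. Its zeros can be numbered so that the $j$-th has order $n_j$, and two zeros have the same image exactly when their indices lie in the same part.*

We start from the unbranched cover
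$$E=\mathbb C/(d\mathbb Z+il\mathbb Z)\longrightarrow T=\mathbb C/(\mathbb Z+il\mathbb Z).$$
For $h\in\mathbb Z/l$, *row $h$* is the circle $\operatorname{Im}z=h$ in $E$. The rows cut $E$ into $l$ open *strips*. A *dot* is a point of $E$ with integer coordinates. The $d$ dots in a row form one fibre of $E\to T$.

### 4.1. The surgery

A *link of length $m\ge2$* is a polygonal arc $P_0P_1\cdots P_m$ whose vertices project to distinct dots of $E$, and which is of one of two kinds:

* *straight*: $P_{j+1}=P_j+1$;
* *slanted*: $m$ is odd, $\operatorname{Im}P_1=\operatorname{Im}P_0+1$, and $P_{j+2}=P_j+1$.

A slanted link zigzags across one strip. Every link is embedded in $E$ and is centrally symmetric. Its edge $e_j=P_{j-1}P_j$ is carried to the *opposite* edge $e_{m+1-j}$ by an integer translation. This translation is $m+1-2j$ for a straight link and $(m+1-2j)/2$ for a slanted one.

To *flip* a link, cut along it and glue the right bank of each edge to the left bank of the opposite edge by this translation.

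**Lemma 7.** *If $m$ is even, the flip merges all vertices of the link into one point. If $m$ is odd, it merges the even vertices into one point and the odd vertices into another. The cone angles of merged vertices add.*

*Proof.* Let $R_j$ and $L_j$ be the right and left copies of $P_j$, so that $R_0=L_0$ and $R_m=L_m$. The gluing identifies $R_{j-1}$ with $L_{m-j}$, and $R_j$ with $L_{m+1-j}$, for $1\le j\le m$. So every left copy is identified with a right copy, and $R_{j-1}$ is identified with $R_{j+1}$ for $0<j<m$.

If $m$ is odd, all the identifications preserve the parity of the index, so there are exactly two classes. If $m$ is even, $R_0=L_0$ is identified with $R_{m-1}$, so there is one. In both cases the two copies of each vertex lie in the same class, and hence the angles add. ∎

A *chain* is a link, called its *core*, prolonged by $s\ge0$ straight links of length 2 before $P_0$ and $s'\ge0$ after $P_m$. All its vertices are required to be distinct dots. Here is a chain with a slanted core of length 3 and $s=s'=1$:

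```
                 P1      P3----o----o
                /  \    /
               /    \  /
   o----o----P0      P2
```

Flip the links of a chain one after another. By Lemma 7:

* a core of even length $m$ gives one zero, of order $m+2s+2s'$;
* a core of length $2r+1$ gives two zeros, of orders $r+2s$ and $r+2s'$.

A zero of order $n$ uses exactly $n+1$ dots, all in one row. A chain with straight core occupies one run of consecutive dots. A chain with slanted core occupies two runs, one on each side of its strip. The relative position of these two runs is free, because $\operatorname{Re}(P_1-P_0)$ is an arbitrary integer.

### 4.2. The construction

We choose a set $J$ of indices whose zeros will be made in pairs, one chain for each pair. Every other zero gets its own chain. The set $J$ and the lengths of the cores are as follows.

| Component $\mathcal C$ | $J$ | Core for a pair | Core for a single zero |
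|---|---|---|---|
| hyperelliptic, $k=1$ | $\emptyset$ | – | $2g-2$ |
| hyperelliptic, $k=2$ | $\{1,2\}$ | $2g-1$ | – |
| non-hyperelliptic even, $k=1$ | $\emptyset$ | – | $4$ |
| non-hyperelliptic even, $k\ge2$ | $\{1,2\}$ | $5$ | $2$ |
| any other | $\{j:n_j\text{ odd}\}$ | $3$ | $2$ |

In each chain, choose $s$ and $s'$ to obtain the required orders.

Number the parts so that those meeting $J$ come first, and assign the indices in $A_h$ to row $h$. List $J$ as $j_1,\dots,j_{2t}$ in order of their rows. Successive terms then lie in the same row or in consecutive rows.

* If $J\ne\{1,\dots,k\}$, use the pairs $(j_1,j_2),(j_3,j_4),\dots,(j_{2t-1},j_{2t})$.
* If $J=\{1,\dots,k\}$, use the pairs $(j_2,j_3),\dots,(j_{2t-2},j_{2t-1})$ and the *closing pair* $(j_{2t},j_1)$.

The closing pair always gets a slanted core, running from row $l-1$ up to row $l\equiv0$, even when $l=1$. Any other pair gets a straight core if it lies in one row, and a slanted core otherwise.

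Row $h$ must supply $\sum_{j\in A_h}(n_j+1)\le d$ dots, so we can allot disjoint runs to the chains. Each strip is crossed by at most one chain. The chains are therefore disjoint embedded arcs in $E$. Flip all their links, and call the result $X$.

The surface $X$ is connected, because disjoint arcs do not separate $E$. All gluings are integer translations, so $E\to T$ induces a branched cover $\pi\colon X\to T$ of degree $d$. For $j\in A_h$, the $j$-th zero has order $n_j$ and lies over $ih$. In particular $X$ has genus $g$.

### 4.3. Surjectivity on homology

Every class in $H_1(E;\mathbb Z)$ has a representative avoiding the chains. So the absolute periods of $X$ contain $d\mathbb Z+il\mathbb Z$.

There is either an unpaired zero or a closing pair. Hence some link has even length or is slanted, and such a link has two opposite edges that differ by the translation $1$. Join two glued points of these edges by a path avoiding the chains. This gives a loop in $X$ whose period is $\pm1$ modulo $d\mathbb Z+il\mathbb Z$. The period group is thus all of $\mathbb Z+il\mathbb Z$, as required.

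For example, for $\mathcal H(1,1)$ with $l=1$ and $d=4$, we flip the link $0,\ 2+i,\ 1,\ 3+i$. The straight link $0,1,2,3$ would give only the periods $2\mathbb Z+i\mathbb Z$.

### 4.4. Hyperellipticity

We show that $X$ lies in a hyperelliptic component exactly when $\mathcal C$ is hyperelliptic.

**Suppose $\mathcal C$ is hyperelliptic.** There is a single link, of length $m=2g-2$ or $2g-1$. The half-turn of $E$ about its centre respects the gluing, so it induces an involution of $X$. This involution fixes the midpoints of the $m$ glued edges, and the three fixed points of the half-turn that lie off the link. It fixes the zero if $m$ is even, and exchanges the two zeros if $m$ is odd. In both cases it has $2g+2$ fixed points, so it is a hyperelliptic involution and $X\in\mathcal C$.

**Suppose $\mathcal C$ is not hyperelliptic.** Then there are at least two links. Indeed, by the table, a single link would mean that $g=2$ or that $\mathcal C$ is an even component of $\mathcal H(4)$ or $\mathcal H(2,2)$, and (F3) excludes these.

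Assume that $X$ lies in a hyperelliptic component, so that $k\le2$. Its involution $\iota$ negates $\pi^*dz$ and acts as $-1$ on $H_1(X;\mathbb Z)$.

If $k=1$, then $X$ is a single horizontal cylinder. Its horizontal saddle connections are the glued edges and the remaining segment $\sigma$ of the row. They are loops with connected complement, so they are independent in homology. Hence $\iota$ maps each to itself, and acts on the cylinder by a half-turn. Reading from $\sigma$, they therefore occur in opposite orders on the two boundary circles. So the first edge of the chain is glued to the last. This is impossible with two or more links.

If $k=2$, then some link has length 2. Its edges become horizontal loops $e,e'$ at one zero. Join the midpoints of their upper banks by an arc just above the link, and the midpoints of their lower banks by an arc just below. This gives a closed curve $c$ in $X$ that crosses $e$ once and meets no horizontal saddle connection other than $e$ and $e'$. But $\iota(e)$ is a horizontal saddle connection based at the other zero, so it misses $c$. This contradicts $[\iota(e)]=-[e]$.

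### 4.5. Spin parity

By (F3), it remains to check the parity when $\mathcal C$ is not hyperelliptic and all $n_j$ are even. All links then have length 2, except for one of length 4 or 5 when $\mathcal C$ is even.

Enclose the chains in disjoint discs in $E$. Take two simple closed curves outside the discs that cross once. In $E$ they are isotopic to closed geodesics, so they have index $0$ and $q=1$. This pair contributes $1$ to the parity.

For each edge $e$ of a chain, define a simple closed curve $c_e$ in $X$ as follows. Leave the midpoint of the left bank of the opposite edge, follow the chain backwards, go round its initial point, and follow the right bank to the midpoint of $e$.

This curve makes left turns of $\pi/2$, $\pi$ and $\pi/2$. The bends of the chain contribute nothing further: those passed twice cancel, and those between two opposite edges of a link sum to zero. So $\operatorname{ind}(c_e)=1$ and $q(c_e)=0$.

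Curves from different chains are disjoint. For distinct edges $e,e'$ of one chain, $c_e\cdot c_{e'}$ is odd exactly when the endpoints of the two curves alternate along the banks. This happens exactly when the gluing reverses the order of $e$ and $e'$, that is, when they belong to the same link.

Write $c_1,c_2,\dots$ for the curves of one link.

* A link of length 2 gives the symplectic pair $(c_1,c_2)$, which contributes $0$.
* A link of length 4 or 5 gives two orthogonal symplectic pairs, $(c_1,c_2)$ and $(c_1+c_2+c_3,\ c_1+c_2+c_4)$. Their $q$-values are $(0,0)$ and $(1,1)$, so the link contributes $1$.

We have found $1+\frac12\sum n_j=g$ mutually orthogonal symplectic pairs, so they form a basis modulo 2. The parity is even if there is a link of length 4 or 5, and odd otherwise. Thus $X\in\mathcal C$, and Proposition 6 is proved. ∎

## 5. Proof of the theorem

**Necessity.** By the Riemann bilinear relations, $V$ is the area of $(X,\omega)$. If $\Lambda$ is a lattice, integrating $\omega$ from the first zero gives a cover $X\to\mathbb C/\Lambda$ of degree $d$. It sends the $j$-th zero to $p_j$ with local degree $n_j+1$. This gives (2).

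Now let $\chi$ satisfy (1) and (2).

**The lattice case.** Apply Proposition 6 to the degree and the fibres of $\chi$. By Lemma 3 and (F2), after applying an element of $\mathrm{GL}_2^+(\mathbb R)$ and choosing a marking, the resulting surface has absolute periods $\chi|_H$. It is then a cover $\pi\colon X\to\mathbb C/\Lambda$ with one branch value for each fibre of $\chi$.

Choose an isotopy $h_t$ of the torus, starting at the identity, that carries these branch values to the corresponding points $p_j$. Pulling back the flat structure by $h_t\circ\pi$ gives a path in the stratum, and hence in $\mathcal C$, with constant absolute periods. Its endpoint has the same absolute periods and the same points $p_j$ as $\chi$. By Lemma 1, $\chi$ is realisable.

If $\Lambda$ is not a lattice, apply Proposition 5 to $\chi|_H$.

**Case (i).** Take $d=\sum_{j=1}^k(n_j+1)$. There are classes $\chi_n$ in the $\Gamma\times\mathrm{GL}_2^+(\mathbb R)$-orbit of $\chi$ with $\chi_n|_H\to\phi_d$. In particular $\chi_n(a_1)\to1$ and $\chi_n(b_1)\to i$. By Lemma 1, for large $n$ we may assume that every $\chi_n(\delta_j)$ with $j\geq 2$ lies in the parallelogram spanned by these two periods.

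A subsequence then converges to a class with absolute part $\phi_d$. By the choice of $d$, this class satisfies (2) whatever its fibres are, so it is realisable by the lattice case. By (F1), some $\chi_n$ is realisable, and hence so is $\chi$.

**Case (ii).** Here $g=2$, so the stratum is connected. We may assume $\chi|_H=(x_1,w_1,x_2,w_2)$ as in Proposition 5. Form the usual connected sum [M] of the tori $T_j=\mathbb C/(x_j\mathbb Z+w_j\mathbb Z)$: slit each along a segment with holonomy $v$, and reglue crosswise.

* For $\mathcal H(2)$, take $v=x_1$. The slit closes up in $T_1$, and it is embedded in $T_2$ because $x_1<x_2$. The sum has one double zero.
* For $\mathcal H(1,1)$, take $v\in\chi(\delta_2)+\Lambda$ with $0<\operatorname{Im}v<\min_j\operatorname{Im}w_j$. This is possible because $\operatorname{Im}\Lambda$ is dense. Both slits are embedded, and the sum has two simple zeros joined by a segment of period $v$.

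In both cases the bases of the two tori give a symplectic basis with periods $(x_1,w_1,x_2,w_2)$. By Lemma 1, $\chi$ is realisable. ∎
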